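\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Cin}{C_{\mathrm{in}}}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\sn}{\mathsf{s}}
\newcommand{\cs}{\mathsf{c}}
\DeclareMathOperator{\Rp}{Re}
\DeclareMathOperator{\Ip}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The obstruction to small Klein--Gordon breathers]{A short proof of the exponentially small obstruction to small breathers of nonlinear Klein--Gordon equations}
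\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gomide, Guardia, Seara and Zeng proved that a Klein--Gordon equation with a generic odd analytic nonlinearity has no small single-bump breather of any frequency. They also found the leading term of the exponentially small obstruction, confirming a prediction of Segur and Kruskal. We give a short and self-contained proof of these results.

The unstable solution and the solution of the inner equation come from a single Volterra equation around the sine-Gordon breather. One scalar majorant controls all its Fourier modes, and no linearized operator has to be inverted. A single estimate on the imaginary axis then yields both the existence of the Stokes constant and the splitting formula. General frequencies are handled by convexity and symmetry, without invariant manifold theory.
\end{abstract}

\maketitle
\tableofcontents

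\section{Introduction}

A breather is a solution of a wave equation that oscillates periodically in time and decays in space. The sine-Gordon equation, which we normalize as
\begin{equation}\label{E:sG}\tag{sG}
\pa_t^2u-\pa_x^2u+\tfrac1{\sqrt2}\sin(\sqrt2\,u)=0,
\end{equation}
has the classical family of breathers
\begin{equation}\label{E:sGbreather}
2\sqrt2\arctan\Big(\frac m\omega\,\frac{\sin\omega t}{\cosh mx}\Big),\qquad m,\omega>0,\quad m^2+\omega^2=1.
\end{equation}
Their amplitude tends to zero with $m$. Gomide, Guardia, Seara and Zeng \cite{GGSZ} showed that such small breathers are exceptional. The purpose of this paper is to give a much shorter proof of their theorem.

\subsection{Non-existence of small breathers}

Consider
\begin{equation}\label{E:KG}
\pa_t^2u-\pa_x^2u+u-g(u)=0,\qquad g(u)=\tfrac13u^3+f(u),
\end{equation}
where, for some $r>0$, the function $f$ lies in the Banach space
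\[
\FF_r=\Big\{f(u)=\sum_{j\ge2}f_ju^{2j+1}:\ f_j\in\R,\ \|f\|_r:=\sum_{j\ge2}|f_j|r^{2j+1}<\infty\Big\}.
\]
We write $\FF_r^c$ for its complexification, and $f_\sg$, $g_\sg$ for the nonlinearities of \eqref{E:sG}.

A \emph{solution of frequency $\omega$} is a real solution of \eqref{E:KG} with $|u|<r$ which is $\frac{2\pi}\omega$-periodic in $t$ and such that $x\mapsto(u,\pa_xu)$ is continuous from $\R$ to $H^1_t\times L^2_t$. The period need not be minimal. The solution \emph{decays at $\pm\infty$} if
\[
\|u(x,\cdot)\|_{H^1_t}+\|\pa_xu(x,\cdot)\|_{L^2_t}\to0\qquad\text{as }x\to\pm\infty .
\]
For $u=\sum\hat u_ne^{in\omega t}$ we set $\|u\|_{\ell_1}=\sum|\hat u_n|$. This is one half of the norm used in \cite{GGSZ}, which affects only the values of constants.

\begin{definition}[\cite{GGSZ}]
Let $\sigma\in(0,1)$. A function $u$ is \emph{$\sigma$-multi-bump} if, for some $x_1<\dots<x_5$,
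\[
\max_{j=1,3,5}\|u(x_j,\cdot)\|_{\ell_1}\le\sigma\min_{j=2,4}\|u(x_j,\cdot)\|_{\ell_1}.
\]
Otherwise it is \emph{$\sigma$-single-bump}.
\end{definition}

\begin{theorem}\label{T:1}
For each $r>0$ there is an open dense set $\mathcal U\subset\FF_r$ with the following property. Given $f\in\mathcal U$ and $\sigma\in(0,1)$, there is $\rho^*>0$ such that no solution $u$ of \eqref{E:KG}
\begin{enumerate}
\item has some frequency $\omega>0$ and is not independent of $t$,
\item is $\sigma$-single-bump,
\item decays at $+\infty$ and at $-\infty$, and
\item satisfies $\sup_x\|u(x,\cdot)\|_{\ell_1}<\rho^*\omega^{1/2}$.
\end{enumerate}
If the bound in (4) is replaced by $\rho^*\min\{1,\omega^{1/2}\}$, solutions independent of $t$ are excluded as well.
\end{theorem}

In \cite{GGSZ} the bound in (4) is $\min\{1,\rho^*\omega^{1/2}\}$, and the exclusion of stationary solutions is left implicit. It is needed for large $\omega$. Indeed, for $f$ near $\Lambda u^5$ with $\Lambda$ large, the equation $u''=u-g(u)$ has a single-bump homoclinic of small amplitude, and this is a solution of every frequency.

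Theorem \ref{T:1} has a long history. Coron \cite{Co} showed that localized solutions of frequency $\omega>1$ are stationary. Segur and Kruskal \cite{SK} argued formally that small breathers are destroyed by an effect beyond all orders in the amplitude. The rigidity of the family \eqref{E:sGbreather} was studied in \cite{Ki,De,BMW}, small breathers odd in $x$ were excluded in \cite{KMM}, and breathers with exponentially small tails were constructed in \cite{Lu}. More recently, Kowalczyk and Martel \cite{KM} used virial identities and compactness to describe hypothetical small breathers as sums of sine-Gordon breathers. To our knowledge, \cite{GGSZ} contains the only previous proof of Theorem \ref{T:1} and of the asymptotic formula below.

\subsection{Quantitative results: the leading order of the obstruction}

For $0<\e_0\le\frac12$, the frequencies are partitioned into $J_0(\e_0)=[1,\infty)$ and
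\[
I_k(\e_0)=\Big[\tfrac1{\sqrt{k(k+\e_0^2)}},\tfrac1k\Big),\qquad J_k(\e_0)=\Big[\tfrac1{k+1},\tfrac1{\sqrt{k(k+\e_0^2)}}\Big),\qquad k\ge1 .
\]
Theorem \ref{T:1} follows from the next two theorems, which are also due to \cite{GGSZ}.

\begin{theorem}\label{T:main}
Let $r>0$ and $f\in\FF_r$.
\begin{enumerate}
\item There is $\rho_1^*>0$ such that, for all $\e_0\in(0,\frac12]$, $k\ge0$ and $\omega\in J_k(\e_0)$, every nonzero solution of frequency $\omega$ that decays at $+\infty$ or at $-\infty$ satisfies
\[
\sup_x\|u(x,\cdot)\|_{\ell_1}\ge\rho_1^*\min\{1,\e_0\omega^{1/2}\}.
\]
\item There are $\Cin\in\C$ and $\rho_2^*>0$ such that, for each $y_0>0$, one can find $\e_0,M>0$ with the following property. Let $k\ge1$, $0<\e\le\e_0$, and
\begin{equation}\label{E:param}
\omega=\frac1{\sqrt{k(k+\e^2)}}\in I_k(\e_0),\qquad m=\e\sqrt k\,\omega,\qquad\tau=k\omega t .
\end{equation}
Then there are unique solutions $u^u,u^s$ of \eqref{E:KG} which contain only the harmonics $\sin n\tau$ with $n$ odd and satisfy the following.
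\begin{enumerate}
\item Let $v^h(y)=2\sqrt2/\cosh y$. For $mx\le y_0$ if $\star=u$, and for $mx\ge-y_0$ if $\star=s$,
\[
\left\|(1-\pa_\tau^2)\left[\begin{pmatrix}u^\star\\ m^{-1}\pa_xu^\star\end{pmatrix}-m\begin{pmatrix}v^h(mx)\\ (v^h)'(mx)\end{pmatrix}\sin\tau\right]\right\|_{\ell_1}\le Mk^{-\frac32}\e^3v^h(mx).
\]
\item The coefficient of $\sin\tau$ in $\pa_xu^\star(0,\cdot)$ vanishes, and
\[
\Big\|\big(|-\pa_t^2-1|^{\frac12}+i\pa_x\big)(u^u-u^s)(0,\cdot)-4\sqrt2\,\Cin e^{-\frac{\sqrt{2k}\pi}\e}\sin3\tau\Big\|_{\ell_1}\le\frac{Me^{-\frac{\sqrt{2k}\pi}\e}}{\frac12\log k-\log\e}.
\]
\item A nonzero solution of frequency $\omega$ satisfies
\begin{equation}\label{E:small}
\sup_x\|u(x,\cdot)\|_{\ell_1}\le\rho_2^*\omega^{1/2}
\end{equation}
and decays at $-\infty$ (resp.\ $+\infty$) if and only if it is a translate in $(x,t)$ of $u^u$ (resp.\ $u^s$). There is such a solution decaying at both ends if and only if $u^u(x+x_1,t)\equiv u^s(x,t)$ for some $x_1\in\R$.
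\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:Stokes}
The Stokes constant $\Cin:\FF_r\to\C$ is analytic and not constant. The set $\mathcal U=\{f\in\FF_r:\Cin(f)\ne0\}$ is open and dense.
\end{theorem}

Statement (2c) includes the fact that $u^u$ and $u^s$ always satisfy \eqref{E:small}, which appears as a condition in \cite{GGSZ}. That paper also contains a separate proposition on breathers with tails. It plays no role in the three theorems above and we do not treat it.

\subsection{Exponentially small splitting: the method}

The proof in \cite{GGSZ} follows the scheme of Lazutkin \cite{La}, as do later works such as \cite{BGP,BGM}. Outer and inner solutions are built by separate fixed point arguments, each of which inverts a linearized operator. The difference of the inner solutions is computed from invariant foliations of an ill-posed system. The two regimes are matched by a boundary value problem, and the result is carried to the real axis. Further invariant manifold constructions deal with general frequencies. Four observations remove most of this work.

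\begin{enumerate}
\item \emph{The linearized potential is a perturbation.} At distance $q$ from the complex singularity, the potential $g'(u)$ has size $8q^{-2}$, and the correction to \eqref{E:sGbreather} has size $q^{-3}$. Integrating $q^{-5}$ twice gives $\frac1{12}q^{-3}$. Since $8<12$, Duhamel iteration for the \emph{free} equation converges. It uses no oscillation and treats all harmonics alike. It is also uniform down to $m=0$, which is the inner equation, so matching becomes a stability estimate for one integral equation.
\item \emph{The inner difference needs no analysis of its own.} One estimate for $m>0$, uniform in $m$, allows two limits to be exchanged. This produces $\Cin$ and the splitting formula together.
\item \emph{Reversibility controls the slow harmonic.} As $u^s(x)=u^u(-x)$, the first harmonic of $u^u-u^s$ has zero Cauchy data at $x=0$. No reduction to an energy level is required.
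\item \emph{Small decaying solutions are rigid.} Away from resonances, the squared norm of their hyperbolic part is convex in $x$. Near resonances, a Gronwall argument forces them to be antiperiodic in $\tau$.
\end{enumerate}

The other ideas are borrowed. Spatial dynamics goes back to \cite{Kir,We}, and the inner equation of this problem to \cite{SK}. Reversibility is a standard tool in splitting problems \cite{Lo,BGP}. The diagonal variables and the exponential weight of Section \ref{S:distance} are those of \cite{GGSZ}. So is the Melnikov computation of Section \ref{S:Stokes}, including the choice of test nonlinearity. It relies on a formula from \cite{De}, which we verify. Apart from \eqref{E:sGbreather}, we quote only textbook facts.

\subsection{Spatial dynamics}

We regard $x$ as the evolution variable. Then \eqref{E:KG} is a semilinear wave equation on a circle, locally well posed in $H^1_t\times L^2_t$ as long as $|u|<r$. In Fourier modes it reads
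\begin{equation}\label{E:modes}
\hat u_n''=\nu_n^2\hat u_n-\widehat{g(u)}_n,\qquad\nu_n=\sqrt{1-n^2\omega^2}.
\end{equation}
Let $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$ refer to the normalized measure on a period, and let $G(u)=\int_0^ug$. The energy
\begin{equation}\label{E:H}
H=\|\pa_xu\|_2^2-\sum_n\nu_n^2|\hat u_n|^2+2\langle G(u),1\rangle
\end{equation}
is independent of $x$. It vanishes if $u$ decays at either end.

\medskip
\noindent\textbf{Structure of the paper.} Section \ref{S:first} states the result for the first bifurcation and reduces it to three propositions and a lemma, proved in Sections \ref{S:exist}--\ref{S:distance}. Sections \ref{S:J} and \ref{S:I} treat the frequencies in $J_k$ and $I_k$, and prove Theorems \ref{T:main} and \ref{T:1}. Section \ref{S:Stokes} proves Theorem \ref{T:Stokes}.

\section{The first bifurcation for solutions odd in $t$}\label{S:first}

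With the parameters \eqref{E:param} we have $k^2\omega^2=1-m^2$. For functions that are $2\pi$-periodic in $\tau$, equation \eqref{E:KG} therefore becomes
\begin{equation}\label{E:KGm}
u''=A_mu-g(u),\qquad A_m=1+(1-m^2)\pa_\tau^2 ,
\end{equation}
in which $k$ no longer appears. The operator $A_m$ multiplies $e^{in\tau}$ by $-\mu_n^2$, where
\[
\mu_n=\sqrt{n^2(1-m^2)-1},\qquad\mu_1=im .
\]
We put
\[
\mu=\mu_3=\sqrt{8-9m^2},\qquad T=\frac\pi{2m},\qquad h(x)=\frac m{\cosh mx}.
\]
Besides $\|\cdot\|_{\ell_1}$ we use the norm
\[
\|u\|=\sum_n\lambda^{|n|}|\hat u_n|,\qquad\lambda=\sqrt{18/17}.
\]
Both norms are submultiplicative, and $\|\pa_\tau^2u\|_{\ell_1}\le M\|u\|$. Let $\cA$ be the Banach space of complex functions $u=\sum_{n\ge1\text{ odd}}\Pi_n[u]\sin n\tau$ with $\|u\|<\infty$. It is stable under odd powers, and on it $\|u\|_{\ell_1}=\sum|\Pi_n[u]|$.

\begin{theorem}\label{T:first}
Let $f\in\FF_r$. There is $\Cin\in\C$ such that, for each $y_0>0$, there is $M$ with the following property. For all small $m>0$, equation \eqref{E:KGm} has a real solution $u^u:(-\infty,y_0/m]\to\cA$ such that:
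\begin{enumerate}
\item the function $\Pi_1[\pa_xu^u]$ vanishes exactly at $x=0$, and
\begin{equation}\label{E:approx}
\|u^u-2\sqrt2\,h\sin\tau\|+m^{-1}\|\pa_x(u^u-2\sqrt2\,h\sin\tau)\|\le Mm^2h ;
\end{equation}
\item $\big\|2ie^{\mu T}\pa_xu^u(0)-4\sqrt2\,\Cin\sin3\tau\big\|_{\ell_1}\le M/|\log m|$.
\end{enumerate}
\end{theorem}

\subsection{Description of the proof}

To obtain analyticity in $f$ at the same time, we allow complex nonlinearities. Until the end of Section \ref{S:distance} we fix $R>0$ and assume
\[
f\in\FF_r^c,\qquad p:=f-f_\sg,\qquad\|p\|_r<R .
\]
Constants $M$ and the required smallness of $m$ depend only on $r$ and $R$, and on $y_0$ where it occurs.

Let $z=x-iT$, which moves a pole of $h$ to the origin. The breather \eqref{E:sGbreather} and its limit as $m\to0$ are
\[
B_m(z)=2\sqrt2\arctan\Big(\frac{m\sin\tau}{i\sqrt{1-m^2}\,\sinh mz}\Big),\qquad B_0(z)=2\sqrt2\arctan\Big(\frac{\sin\tau}{iz}\Big),
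\]
where $\arctan$ is defined by its power series. We measure the distance to the poles by
\[
q_m(z)=\frac{\frac14|\sin(m\Ip z)|-\sinh(m\Rp z)}m,\qquad q_0(z)=\tfrac14|\Ip z|-\Rp z .
\]
The domain $D_m=\{z\in\C:q_m(z)>\kappa\}$ contains, with each of its points, the horizontal ray to the left of that point.

\begin{prop}[Existence]\label{P:exist}
There is $K$ such that, for large $\kappa\ge10$ and all small $m\ge0$, equation \eqref{E:KGm} has a holomorphic solution $\phi_m=B_m+v_m:D_m\to\cA$ with
\[
\|v_m\|\le Kq_m^{-3},\qquad\|B_m\|,\ \|\phi_m\|\le4q_m^{-1}.
\]
It is holomorphic in $f$, and $v_m=0$ for $f=f_\sg$. If $m>0$, then $\phi_m(z+2iT)=-\phi_m(z)$, and for real $f$ the solution is real on the line $\Ip z=-T$.
\end{prop}

For $m=0$, \eqref{E:KGm} is the \emph{inner equation}. Since $\sin\theta\ge2\theta/\pi$ on $[0,\pi/2]$, for small $m>0$ we have
\begin{equation}\label{E:qd}
q_m(z)\ge\frac d{2\pi}-3\ge\frac d8>\kappa\qquad\text{if }10\kappa\le d\le T\text{ and }|z\mp id|\le2 .
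\end{equation}

\begin{lemma}[Normalization]\label{L:shift}
For small $m>0$ there is $x_0\in\C$ with $|x_0|\le Mm$ such that
\[
u^u(x):=\phi_m(x+x_0-iT)
\]
satisfies $\Pi_1[\pa_xu^u(0)]=0$. If $f$ is real, then so is $x_0$, and $u^u$ extends to a real solution on $(-\infty,y_0/m]$ that satisfies Theorem \ref{T:first}(1).
\end{lemma}

\begin{prop}[Inner limit]\label{P:inner}
If $\kappa$ is fixed large enough, then for small $m>0$
\[
\|\phi_m-\phi_0\|_{\ell_1}\le Mm^{1/2}\qquad\text{on }Z_m=\{z:\ \Rp z\le1,\ 10\kappa\le|\Ip z|\le T\}.
\]
\end{prop}

Set $u^s(x)=u^u(-x)$. By the antiperiodicity of $\phi_m$, the difference of the two solutions at distance $d$ below the pole is
\[
\delta_m(d):=(u^u-u^s)\big(i(T-d)\big)=\phi_m(x_0-id)+\phi_m(x_0+id).
\]
We extract from it the number
\[
\gamma_m(d)=e^{\mu d}\,\Pi_3\big[\mu\,\delta_m(d)-\delta_m'(d)\big].
\]
For $m=0$ we put $\delta_0(d)=\phi_0(-id)+\phi_0(id)$ and define $\gamma_0$ by the same formula, with $\mu=\sqrt8$.

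\begin{prop}[Distance]\label{P:distance}
There is $d_0\ge10\kappa+1$ such that, for small $m>0$ and $d_0\le d\le T$,
\begin{gather}
\|\delta_m(d)\|_{\ell_1}+\|\delta_m'(d)\|_{\ell_1}\le Me^{-\mu d},\label{E:expbound}\\
\big\|2ie^{\mu T}\pa_xu^u(0)-\gamma_m(d)\sin3\tau\big\|_{\ell_1}\le M/d .\label{E:transport}
\end{gather}
\end{prop}

\subsection{Exchange of limits: proof of Theorem \ref{T:first}}\label{SS:limits}

Statement (1) is part of Lemma \ref{L:shift}. For $d_0\le d\le T-1$, the unit discs about $\pm id$ lie in $Z_m$. Proposition \ref{P:inner}, Cauchy's estimates and $|x_0|\le Mm$ give
\begin{equation}\label{E:deltaconv}
\|\delta_m(d)-\delta_0(d)\|_{\ell_1}+\|\delta_m'(d)-\delta_0'(d)\|_{\ell_1}\le Mm^{1/2}.
\end{equation}
As $\mu=\sqrt8+\OO(m^2)$ and $\sqrt8<3$, it follows that $|\gamma_m(d)-\gamma_0(d)|\le Me^{3d}m^{1/2}$. Hence, by \eqref{E:transport},
\begin{equation}\label{E:twolimits}
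\big\|2ie^{\mu T}\pa_xu^u(0)-\gamma_0(d)\sin3\tau\big\|_{\ell_1}\le M\big(d^{-1}+e^{3d}m^{1/2}\big).
\end{equation}
On the left, the first term does not depend on $d$ and the second does not depend on $m$. Apply \eqref{E:twolimits} at two points $d'\ge d$ and let $m\to0$. This gives $|\gamma_0(d')-\gamma_0(d)|\le2M/d$. Therefore the limit
\begin{equation}\label{E:Cin}
4\sqrt2\,\Cin:=\lim_{d\to\infty}\gamma_0(d)
\end{equation}
exists and is approached at the rate $M/d$, uniformly for $\|p\|_r<R$. Taking $d=\frac1{12}|\log m|$ in \eqref{E:twolimits} proves statement (2). \qed

\section{The unstable solution: Proof of Proposition \ref{P:exist} and Lemma \ref{L:shift}}\label{S:exist}

\subsection{The linear operator and its majorant}

On functions with only odd harmonics, let $S_m(s)$ be the multiplier $e^{in\tau}\mapsto\mu_n^{-1}\sin(\mu_ns)e^{in\tau}$. The numbers $\mu_n$ are real for $|n|\ge3$. So for $s\ge0$, in the operator norm of either $\|\cdot\|$ or $\|\cdot\|_{\ell_1}$,
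\begin{equation}\label{E:S}
\|S_m(s)\|\le\frac{\sinh ms}m,\qquad\|S_m'(s)\|\le\cosh ms .
\end{equation}
At $m=0$ such quotients are read as limits. Define
\[
(\GG_mF)(z)=\int_0^\infty S_m(s)F(z-s)\,ds .
\]
By variation of constants in each harmonic, $(\pa_z^2-A_m)\GG_mF=F$ for the decaying functions $F$ used below.

\begin{lemma}\label{L:majorant}
If $m\ge0$ and $q_m(z)>0$, then
\[
8\,\Big|\frac m{\sinh mz}\Big|^2\le\frac{17}2\,q_m(z)^{-2},\qquad\int_0^\infty\frac{\sinh ms}m\,q_m(z-s)^{-5}\,ds\le\frac1{11}\,q_m(z)^{-3}.
\]
\end{lemma}

\begin{proof}
Let $m>0$ and write $mq_m=a+b$, with $a=-\sinh(m\Rp z)$ and $b=\frac14|\sin(m\Ip z)|$. Then $|\sinh mz|^2=a^2+16b^2\ge\frac{16}{17}(a+b)^2$, which is the first inequality. Differentiating in $\Rp z$, we have $(q_m')^2=1+a^2$ and $q_m''=ma$. Hence
\[
(q_m^{-3})''-m^2q_m^{-3}=(12+8a^2-5ab-b^2)\,q_m^{-5}\ge(12-2b^2)\,q_m^{-5}\ge11\,q_m^{-5}.
\]
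Evaluate this at $z-s$, multiply by $m^{-1}\sinh ms$ and integrate by parts twice. The left side gives $q_m(z)^{-3}$, since $q_m(z-s)^{-3}$ and its derivative decay like $e^{-3ms}$. For $m=0$, the first inequality follows by a limit, and the second from
\begin{equation}\label{E:power}
\int_0^\infty s\,q_0(z-s)^{-\alpha-2}\,ds=\frac{q_0(z)^{-\alpha}}{\alpha(\alpha+1)},\qquad\alpha>0,
\end{equation}
with $\alpha=3$.
\end{proof}

\subsection{The fixed point argument}

In either norm, for $\|u\|\le r/2$, the power series give
\begin{equation}\label{E:g}
\|g'(u)\|\le\|u\|^2+M\|u\|^4,\quad\|g''(u)\|\le M\|u\|,\quad\|p(u)\|\le Rr^{-5}\|u\|^5,\quad\|p'(u)\|\le M\|u\|^4 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{P:exist}]
Put $K=R(4/r)^5$. Let $\mathcal B$ be the set of holomorphic maps $v:D_m\to\cA$ with $\|v\|\le Kq_m^{-3}$. It is complete for the distance $\sup q_m^3\|v-\tilde v\|$.

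We have $\|\sin\tau\|=\lambda$ and $\frac{17}2\lambda^2=9$. So Lemma \ref{L:majorant} shows that $\|B_m+v\|\le(3+o(1))q_m^{-1}$ for $v\in\mathcal B$, where $o(1)\to0$ as $\kappa\to\infty$ and $m\to0$. By \eqref{E:g}, for large $\kappa$ and small $m$,
\begin{equation}\label{E:ten}
\|B_m+v\|\le4q_m^{-1}\le r/2,\qquad\|g'(B_m+v)\|\le10\,q_m^{-2},\qquad\|p(B_m)\|\le Kq_m^{-5}.
\end{equation}
The function $B_m$ solves \eqref{E:KGm} with $g=g_\sg$, by analytic continuation if $m>0$ and by a limit if $m=0$. It is thus enough to solve
\begin{equation}\label{E:fixed}
v=-\GG_m\NN(B_m,v),\qquad\NN(B,v):=g(B+v)-g_\sg(B)=g(B+v)-g(B)+p(B).
\end{equation}
For $v,\tilde v\in\mathcal B$, \eqref{E:ten} gives
\[
\|\NN(B_m,v)\|\le11Kq_m^{-5},\qquad\|\NN(B_m,v)-\NN(B_m,\tilde v)\|\le10\,q_m^{-2}\|v-\tilde v\| .
\]
By \eqref{E:S} and Lemma \ref{L:majorant}, the map $v\mapsto-\GG_m\NN(B_m,v)$ sends $\mathcal B$ to itself and has Lipschitz constant $10/11$. Let $v_m$ be its fixed point.

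The iterates of $v=0$ are holomorphic in $f$ and vanish for $f=f_\sg$. For $m>0$ they inherit antiperiodicity and reality from $B_m$. They converge uniformly, so $v_m$ has the same properties.
\end{proof}

Increasing $R$ or decreasing $r$ only increases $K$ and $\kappa$. By uniqueness of the fixed point, this does not change $\phi_m$ where it remains defined. In particular $\Cin(f)$ depends on neither $R$ nor $r$.

\subsection{Estimates on the real line}

\begin{proof}[Proof of Lemma \ref{L:shift}]
Let $U(x)$, $B(x)$ and $v(x)$ be the values of $\phi_m$, $B_m$ and $v_m$ at $z=x-iT$. On the disc $|x|\le\frac1{10m}$ we have $q_m(x-iT)\ge\frac1{8m}$, and therefore $\Pi_1[U]=2\sqrt2\,h+\OO(m^3)$. By Cauchy's estimates,
\begin{equation}\label{E:U1}
\Pi_1[U']=2\sqrt2\,h'+\OO(m^4),\qquad\Pi_1[U'']=2\sqrt2\,h''+\OO(m^5)\qquad\text{for }|x|\le\tfrac1{20m}.
\end{equation}
In particular $\Pi_1[U']=-2\sqrt2\,m^3x+\OO(m^4)$ for $|x|\le1$. By Rouch\'e's theorem it has exactly one zero $x_0$ in the unit disc, and $|x_0|\le Mm$. If $f$ is real, uniqueness makes $x_0$ real.

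Now let $f$ and $x$ be real. For $x\le0$ we have $q_m(x-iT)\ge1/(4h)$, so $\|v\|\le64Kh^3<h$. Continue $v$ to the right as a solution of the Volterra equation \eqref{E:fixed}, for as long as $\|v\|\le h$. By \eqref{E:S} and \eqref{E:g}, the function $\beta=e^{-mx}(\|v\|+m^{-1}\|v'\|)$ then satisfies
\[
\beta(x)\le\frac Mm\int_{-\infty}^x\big(h(s)^2\beta(s)+e^{-ms}h(s)^5\big)\,ds .
\]
Since $\int_\R h^2=2m$ and $\int_\R e^{-ms}h^5\le Mm^4$, Gronwall's inequality gives $\beta\le Mm^3$. For $mx\le y_0+1$ this implies
\[
\|v\|+m^{-1}\|v'\|\le Me^{2y_0+2}m^2h<h .
\]
So the continuation reaches $mx=y_0+1$.

The explicit function $B$ satisfies \eqref{E:approx}, and hence so does $U=B+v$. A shift by $x_0=\OO(m)$ changes $h$ and $m^{-1}h'$ by $\OO(m^2h)$, so $u^u$ satisfies \eqref{E:approx} too. Finally, $\Pi_1[\pa_xu^u]$ is strictly decreasing for $|x|\le\frac1{30m}$ by \eqref{E:U1}. Elsewhere $|h'|\ge mh\tanh\frac1{30}$, and \eqref{E:approx} shows that $\Pi_1[\pa_xu^u]\ne0$.
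\end{proof}

\section{The inner equation: Proof of Proposition \ref{P:inner}}\label{S:inner}

The set $Z_m$ is stable under translation to the left. We claim that on it
\begin{equation}\label{E:compare}
q_m\ge\tfrac12q_0>\kappa,\qquad m^2q_m^{-3}\le Mm^{1/2}q_0^{-9/2},\qquad\|B_m-B_0\|_{\ell_1}\le Mm^{1/2}q_0^{-1/2}.
\end{equation}
The first bound follows from $q_m\ge\frac2\pi q_0$ if $\Rp z\le0$, and from \eqref{E:qd} if $0\le\Rp z\le1$. It implies the second when $mq_0\le1$. When $mq_0>1$, we have $-m\Rp z\ge mq_0-\frac\pi8\ge\frac12mq_0$. Then $mq_m\ge\sinh(\frac12mq_0)\ge(mq_0)^{3/2}/M$, which again gives the second bound. For the third, note that $1/\sinh\zeta-1/\zeta$ is bounded on the strip $|\Ip\zeta|\le\pi/2$. Thus $\|B_m-B_0\|_{\ell_1}$ is at most $Mm$. It is also at most $M/q_0$, and we take the geometric mean.

We now write the equation for $v_m$ with the operator $\GG_0$. Since $A_m-A_0=-m^2\pa_\tau^2$,
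\[
v_m=-\GG_0\big[\NN(B_m,v_m)+m^2\pa_\tau^2v_m\big].
\]
Indeed, the difference of the two sides solves $w''=A_0w$ and tends to zero along horizontal rays, so each of its harmonics vanishes. Subtracting \eqref{E:fixed} for $m=0$, we obtain
\[
v_m-v_0=-\GG_0\big[g(B_0+v_m)-g(B_0+v_0)+\mathcal R\big],\qquad\mathcal R=\NN(B_m,v_m)-\NN(B_0,v_m)+m^2\pa_\tau^2v_m .
\]
For $B$ on the segment from $B_0$ to $B_m$, \eqref{E:g} shows that
\[
\pa_B\NN(B,v_m)=g'(B+v_m)-g'(B)+p'(B)
\]
has norm at most $Mq_0^{-4}$. Hence $\|\mathcal R\|_{\ell_1}\le Mm^{1/2}q_0^{-9/2}$ by \eqref{E:compare}.

Next, $\|v_m\|$ and $\|v_0\|$ are at most $8Kq_0^{-3}$, and $\|\sin\tau\|_{\ell_1}=1$. For large $\kappa$, Lemma \ref{L:majorant} and \eqref{E:g} therefore give
\[
\|g(B_0+v_m)-g(B_0+v_0)\|_{\ell_1}\le8.6\,q_0^{-2}\|v_m-v_0\|_{\ell_1}.
\]
The number $N=\sup_{Z_m}q_0^{5/2}\|v_m-v_0\|_{\ell_1}$ is finite. By \eqref{E:power} with $\alpha=\frac52$,
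\[
8.75\,N\le8.6\,N+Mm^{1/2}.
\]
Thus $N\le Mm^{1/2}$. Together with the last bound in \eqref{E:compare}, this proves the proposition. \qed

\section{The distance between the solutions: Proof of Proposition \ref{P:distance}}\label{S:distance}

Let $d_0\ge10\kappa+1$ and $L=T-d_0$. The constants $M$ do not depend on $d_0$ until we fix it. For $|y|\le L$ put
\[
d(y)=T-|y|,\qquad\Delta(y)=u^u(iy)-u^u(-iy),\qquad N=\max_{|y|\le L}e^{\mu d(y)}\|\Delta(y)\|_{\ell_1}.
\]
The function $\Delta$ is odd, with $\Delta(T-d)=\delta_m(d)$ and $\Delta'(0)=2i\pa_xu^u(0)$. Its harmonics $\Delta_n=\Pi_n[\Delta]$ satisfy
\[
\Delta_n''=\mu_n^2\Delta_n+F_n,\qquad F(y)=g(u^u(iy))-g(u^u(-iy)).
\]
By \eqref{E:qd} we have $\|u^u(\pm iy)\|\le32/d(y)$, and so
\begin{equation}\label{E:F}
\|F(y)\|_{\ell_1}\le MN\,d(y)^{-2}e^{-\mu d(y)}.
\end{equation}

\medskip\noindent\textbf{The first harmonic.} Here $\mu_1^2=-m^2$ and $\Delta_1(0)=\Delta_1'(0)=0$. For $0\le s\le y$ we have $d(s)=d(y)+y-s$. Variation of constants gives
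\begin{equation}\label{E:first}
|\Delta_1(y)|+|\Delta_1'(y)|\le\int_0^y(1+y-s)|F_1(s)|\,ds\le MNd_0^{-2}e^{-\mu d(y)}.
\end{equation}
The resulting bound extends to $y<0$ by parity.

\medskip\noindent\textbf{The other harmonics.} For $n\ge3$ let $\Gamma_n=\Delta_n'+\mu_n\Delta_n$. As $\Delta$ is odd,
\begin{equation}\label{E:recover}
2\mu_n\Delta_n(y)=\Gamma_n(y)-\Gamma_n(-y),\qquad2\Delta_n'(y)=\Gamma_n(y)+\Gamma_n(-y).
\end{equation}
Moreover $\Gamma_n'=\mu_n\Gamma_n+F_n$, so for $-L\le y\le y_1\le L$
\begin{equation}\label{E:Gamma}
\Gamma_n(y)=e^{-\mu_n(y_1-y)}\Gamma_n(y_1)-\int_y^{y_1}e^{-\mu_n(s-y)}F_n(s)\,ds .
\end{equation}
By \eqref{E:qd}, $\|\phi_m\|$ is bounded on the unit discs about $x_0\pm id_0$. Since $\mu_n\le n$, Cauchy's estimate gives $\sum_{n\ge3}|\Gamma_n(L)|\le M$. Take $y_1=L$ in \eqref{E:Gamma}, and use \eqref{E:F}, $\mu_n\ge\mu$ and $d(y)\le d(s)+s-y$. We find
\begin{equation}\label{E:high}
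e^{\mu d(y)}\sum_{n\ge3}|\Gamma_n(y)|\le Me^{\mu d_0}+MN\int_{-L}^L\frac{ds}{d(s)^2}\le Me^{3d_0}+\frac{MN}{d_0}.
\end{equation}

\medskip\noindent\textbf{Conclusion.} By \eqref{E:first}, \eqref{E:recover} and \eqref{E:high}, we have $N\le Me^{3d_0}+MN/d_0$. Fix $d_0\ge2M$. Then $N$ is bounded independently of $m$, and the same three formulas give \eqref{E:expbound}.

Now take $y=0$ in \eqref{E:Gamma}. For $n=3$ and $y_1=T-d$, we have $e^{\mu d}\Gamma_3(T-d)=\gamma_m(d)$, so
\[
|e^{\mu T}\Gamma_3(0)-\gamma_m(d)|\le M\int_0^{T-d}\frac{ds}{(T-s)^2}\le\frac Md .
\]
For $n\ge5$ we have $\mu_n\ge\mu+1$, and the choice $y_1=L$ gives
\[
e^{\mu T}\sum_{n\ge5}|\Gamma_n(0)|\le Me^{-L}+M\int_0^L\frac{e^{-s}\,ds}{(T-s)^2}\le\frac M{T^2}\le\frac Md .
\]
Since $2i\pa_xu^u(0)=\Delta'(0)=\sum_{n\ge3}\Gamma_n(0)\sin n\tau$, this proves \eqref{E:transport}. \qed

\section{The strongly hyperbolic case $\omega\in J_k(\e_0)$}\label{S:J}

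In this section and the next, $f\in\FF_r$ is fixed and no symmetry in $t$ is assumed. By the reflection $x\mapsto-x$ it is enough to consider decay at $-\infty$. Choose $0<\rho_0\le\min\{\frac16,\frac r2\}$ so that
\[
|g'(u)|\le2u^2,\qquad|g(u)|\le|u|^3,\qquad2G(u)\ge\tfrac19u^4\qquad\text{for }u\in[-\rho_0,\rho_0].
\]
Given $\omega>0$, let $k\ge0$ be the largest integer with $k\omega<1$. Let $P$ be the projection on the modes $|n|\le k$, and put
\[
Y(x)=\|Pu\|_2^2,\qquad E(x)=\Big(\sum_{|n|\le k}\nu_n^2|\hat u_n|^2\Big)^{1/2},\qquad\text{so that}\quad\nu_k^2Y\le E^2\le Y .
\]

\begin{lemma}\label{L:convex}
Let $u$ be a solution of frequency $\omega$ that decays at $-\infty$.
\begin{enumerate}
\item If $|u|\le\rho_0\nu_k$ everywhere, then $u\equiv0$.
\item If $1/\omega\notin\N$, then $\|u(x,\cdot)\|_{\ell_1}=\OO(e^{\nu_kx/2})$ as $x\to-\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
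Wherever $\|u(x,\cdot)\|_\infty\le\rho_0$, the identity $H=0$ gives
\begin{equation}\label{E:energy}
\|\pa_xu\|_2^2+\sum_{|n|>k}|\nu_n|^2|\hat u_n|^2+\tfrac19\|u^2\|_2^2\le E^2 .
\end{equation}
At such points
\[
|\langle g(u),Pu\rangle|\le\|u\|_\infty\|u^2\|_2\|Pu\|_2\le3\nu_k^{-1}\|u\|_\infty E^2 .
\]
Consequently, wherever $\|u(x,\cdot)\|_\infty\le\rho_0\nu_k$, equation \eqref{E:modes} yields
\begin{equation}\label{E:convex}
Y''=2\|P\pa_xu\|_2^2+2E^2-2\langle g(u),Pu\rangle\ge E^2\ge\nu_k^2Y .
\end{equation}

In case (1), $Y$ is convex and bounded on $\R$, hence constant. So $E\equiv0$ by \eqref{E:convex}, and $u\equiv0$ by \eqref{E:energy}.

In case (2), \eqref{E:convex} holds near $-\infty$ and $Y\to0$ there. The maximum principle gives $Y=\OO(e^{\nu_kx})$. No $\nu_n$ vanishes, so \eqref{E:energy} bounds $\|u\|_{H^1_t}^2$ by a multiple of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(1)]
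We have $\nu_0=1$. For $k\ge1$ and $\omega\in J_k(\e_0)$, we have $\nu_k^2>\e_0^2/(k+\e_0^2)\ge\frac12\e_0^2\omega$. Lemma \ref{L:convex}(1) gives the claim with $\rho_1^*=\rho_0/2$.
\end{proof}

\section{The near-resonant case $\omega\in I_k(\e_0)$}\label{S:I}

\subsection{Symmetry and uniqueness of decaying solutions}

\begin{lemma}\label{L:symmetry}
Let $1/\omega\notin\N$, and let $u$ be a solution of frequency $\omega$ that decays at $-\infty$. Let $\tilde u(x,t)=\pm u(x,t+t_0)$ and $w=u-\tilde u$. Suppose that $|\nu_n|\ge\nu>0$ for every mode $n$ present in $w$, and that either
\begin{enumerate}
\item[(i)] all these $\nu_n$ are imaginary, or
\item[(ii)] $\nu\le1$ and $|u|\le\rho_0\nu$ everywhere.
\end{enumerate}
Then $w\equiv0$.
\end{lemma}

\begin{proof}
The function $\tilde u$ is also a solution. Hence $\hat w_n''=\nu_n^2\hat w_n+\hat F_n$, where $F=g(\tilde u)-g(u)$ satisfies
\[
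\|F\|_2\le a\|w\|_2,\qquad a(x)=\max\big\{|g'(\eta)|:\ \eta\in\R,\ |\eta|\le\|u(x,\cdot)\|_\infty\big\}.
\]
The function $a$ is continuous, and it is integrable at $-\infty$ by Lemma \ref{L:convex}(2). In case (ii), moreover, $a\le\nu^2/4$. Since $w$ is bounded and decays at $-\infty$,
\[
\hat w_n(x)=\int_{-\infty}^x\frac{\sin(|\nu_n|(x-s))}{|\nu_n|}\hat F_n(s)\,ds\qquad\text{or}\qquad\hat w_n(x)=-\int_\R\frac{e^{-\nu_n|x-s|}}{2\nu_n}\hat F_n(s)\,ds,
\]
according as $\nu_n$ is imaginary or real. By Minkowski's inequality,
\[
\|w(x)\|_2\le\frac1\nu\int_{-\infty}^xa\|w\|_2\,ds+\frac1{2\nu}\int_x^\infty e^{-\nu(s-x)}a\|w\|_2\,ds,
\]
and the last term is absent in case (i).

Put $\psi(x)=\exp\big(\frac2\nu\int_{-\infty}^xa\big)$ and $N=\sup_x\|w(x)\|_2/\psi(x)<\infty$. The first term is at most $\frac12N\psi(x)$. In case (ii) we have $\psi(s)\le e^{\nu(s-x)/2}\psi(x)$ for $s\ge x$, so the second is at most $\frac14N\psi(x)$. Thus $N\le\frac34N$, and $N=0$.
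\end{proof}

We call a solution of \eqref{E:KGm} \emph{antiperiodic} if $u(x,\tau+\pi)=-u(x,\tau)$, that is, if it has only odd harmonics in $\tau$.

\begin{lemma}\label{L:unique}
For small $m>0$, any two nonzero real antiperiodic solutions of \eqref{E:KGm} that decay at $-\infty$ are translates of each other in $(x,\tau)$.
\end{lemma}

\begin{proof}
Such a solution has frequency $\sqrt{1-m^2}$. By Lemma \ref{L:convex}(2), $\|u\|_{\ell_1}=\OO(e^{mx/2})$ at $-\infty$. By \eqref{E:S}, $\GG_mg(u)$ is then well defined and is $\OO(e^{3mx/2})$. The function $u+\GG_mg(u)$ solves $w''=A_mw$ and tends to zero at $-\infty$. Therefore
\[
u+\GG_mg(u)=\alpha e^{mx}\sin(\tau+\theta)\qquad\text{for some }\alpha\ge0,\ \theta\in\R .
\]
If $u$ and $\tilde u$ have the same right side, then near $-\infty$, for some constant $C$,
\[
\|u(x)-\tilde u(x)\|_{\ell_1}\le C\int_{-\infty}^xe^{m(x-s)}e^{ms}\|u-\tilde u\|_{\ell_1}\,ds\le C\int_{-\infty}^x\|u-\tilde u\|_{\ell_1}\,ds .
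\]
By Gronwall's inequality $u=\tilde u$ near $-\infty$, and hence everywhere. In particular, $\alpha=0$ only for $u\equiv0$. Translations act transitively on the pairs $(\alpha,\theta)$ with $\alpha>0$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}(2)}

Take $\rho_2^*=\rho_0$. The parameters \eqref{E:param} satisfy
\[
\tfrac45\,\e^2/k\le m^2=\frac{\e^2}{k+\e^2}\le\e^2\omega\le\e^2/k .
\]
So Theorem \ref{T:first} applies for all $k$ at once if $\e_0$ is small. Let $u^u$ be the solution it provides, and let $u^s(x)=u^u(-x)$.

\medskip\noindent\textbf{Global existence.} Continue $u^u$ to the right. It remains odd and antiperiodic in $\tau$, and it has $H=0$. While $|u^u|\le\rho_0$, apply \eqref{E:energy} for the frequency $\sqrt{1-m^2}$. The zero mode is absent, so
\[
\|u^u\|_2^2\le\|(u^u)^2\|_2\le3E\le3m\|u^u\|_2 .
\]
Thus $\|u^u\|_2\le3m$ and $E\le3m^2$. Then \eqref{E:energy} gives $\|u^u\|_{H^1_\tau}+\|\pa_xu^u\|_2\le Mm$. Hence $u^u$ is global, and $\|u^u\|_{\ell_1}\le Mm\le M\e_0\omega^{1/2}$. For small $\e_0$, both $u^u$ and $u^s$ satisfy \eqref{E:small}.

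\medskip\noindent\textbf{Statements (a) and (b).} Statement (a) follows from \eqref{E:approx}. We have $(u^u-u^s)(0)=0$ and $\pa_x(u^u-u^s)(0)=2\pa_xu^u(0)$. Moreover
\[
\mu T=\frac\pi2\sqrt{\frac{8k}{\e^2}-1}=\frac{\sqrt{2k}\,\pi}\e+\OO(m),\qquad|\log m|\ge\tfrac12\log k-\log\e .
\]
So (b) follows from Theorem \ref{T:first}.

\medskip\noindent\textbf{Uniqueness.} A translate of $u^u$ that is odd in $t$ has the form $\pm u^u(x+x_1,t)$, because its first harmonic forces the shift in $\tau$ to lie in $\pi\Z$. By Lemma \ref{L:unique}, any other solution with the stated properties of $u^u$ has this form. Letting $x\to-\infty$ in (a) gives $\pm e^{mx_1}=1+\OO(m^2)$. So the sign is $+$ and $|x_1|\le Mm$. The normalization in (b) and Theorem \ref{T:first}(1) then give $x_1=0$. The case of $u^s$ follows by reflection.

\medskip\noindent\textbf{Statement (c).} For $|n|\ne k$,
\[
|\nu_n|^2=\omega^2|k^2+k\e^2-n^2|\ge\omega^2(k+\e^2)=1/k>\omega .
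\]
Let $u\not\equiv0$ satisfy \eqref{E:small} and decay at $-\infty$. The function $u(x,t)+u(x,t+\frac\pi{k\omega})$ does not contain the modes $\pm k$. It vanishes by Lemma \ref{L:symmetry}(ii) with $\nu=\omega^{1/2}$. So $u$ is antiperiodic in $\tau$, and by Lemma \ref{L:unique} it is a translate of $u^u$. Conversely, every translate of $u^u$ satisfies \eqref{E:small} and decays at $-\infty$.

If $u$ decays at both ends, then $u^s$ is a translate of $u^u$. Hence $u^u(-x)\equiv\pm u^u(x+x_1)$ for some $x_1$. With the minus sign, $u^u$ would vanish at $x_1/2$. So would $\pa_xu^u$, because $H=0$, and this would force $u^u\equiv0$. Thus $u^s(x)\equiv u^u(x+x_1)$. Conversely, this identity makes $u^u$ decay at both ends. \qed

\subsection{Small homoclinic solutions: proof of Theorem \ref{T:1}}

Let $\mathcal U=\{\Cin\ne0\}$, which is open and dense by Theorem \ref{T:Stokes}, and let $f\in\mathcal U$. Choose $y_0$ with $\cosh y_0=2/\sigma$. By Theorem \ref{T:first}, we can take $\e_0$ so small that, for every $k$ and $\omega\in I_k(\e_0)$,
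\begin{equation}\label{E:bump}
\pa_xu^u(x,\cdot)\not\equiv0\quad\text{for all }x\le y_0/m,\qquad\|u^u(y_0/m,\cdot)\|_{\ell_1}\le\sigma\|u^u(0,\cdot)\|_{\ell_1}.
\end{equation}
The hypothesis $\Cin\ne0$ is used here at the point $x=0$. Put $\rho^*=\min\{\rho_1^*\e_0,\rho_2^*\}$, and let $u$ be a nonzero solution of frequency $\omega$ that decays at both ends.

If $\omega>1$, Lemma \ref{L:symmetry}(i) applies to $u(x,t)-u(x,t+t_0)$ for every $t_0$. So $u$ is independent of $t$, as in \cite{Co}. Moreover $\sup_x\|u\|_{\ell_1}\ge\rho^*$ by Theorem \ref{T:main}(1).

Now let $\omega\le1$ and $\sup_x\|u\|_{\ell_1}<\rho^*\omega^{1/2}$. By Theorem \ref{T:main}(1), $\omega$ lies in some $I_k(\e_0)$. By Theorem \ref{T:main}(2c), $u$ is a translate of $u^u$, and $u^u$ is even about some point $x_*$. Then $\pa_xu^u(x_*,\cdot)=0$, so $x_*>y_0/m$ by \eqref{E:bump}. For large $X$, the five points
\[
-X<0<y_0/m<2x_*<X
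\]
show that $u^u$ is $\sigma$-multi-bump. Hence so is $u$. \qed

\section{The Stokes constant: Proof of Theorem \ref{T:Stokes}}\label{S:Stokes}

By Proposition \ref{P:exist}, each $\gamma_0(d)$ is holomorphic in $f$ on the ball $\|f-f_\sg\|_r<R$. The limit \eqref{E:Cin} is uniform there and $R$ is arbitrary, so $\Cin$ is entire on $\FF_r^c$. The zero set of a nonzero analytic function on $\FF_r$ is closed and has empty interior. It therefore suffices to prove that $D\Cin(f_\sg)\ne0$.

We may assume $r\le1$. Indeed, a nonzero bounded functional on $\FF_r$ is nonzero on some monomial, and $\Cin$ does not depend on $r$. Following \cite{GGSZ}, take $f=f_\sg+\eta p_*$, where
\[
p_*(u)=X^5(1+X^2),\qquad X=\tan\frac u{2\sqrt2}.
\]
In this section $m=0$ and $\mu=\sqrt8$. We use the variable $\zeta=iz$ and write $\sn=\sin\tau$, $\cs=\cos\tau$, $Q=\zeta^2+\sn^2$. Then $B_0=2\sqrt2\arctan(\sn/\zeta)$ and $\cos(\sqrt2B_0)=1-8\zeta^2\sn^2/Q^2$. So $w=\pa_\eta v_0|_{\eta=0}$ solves
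\[
\LL w:=w_{\zeta\zeta}+w_{\tau\tau}+\Big(1-\frac{8\zeta^2\sn^2}{Q^2}\Big)w=p_*(B_0)=\frac{\sn^5Q}{\zeta^7},
\]
and so does $\tilde w(\zeta)=-w(-\zeta)$.

For $d\ge d_0$, Proposition \ref{P:exist} and Cauchy's estimates show that $w$ and $w_\zeta$ tend to zero along the ray from $d$ to $d-i\infty$. The same holds for $\tilde w$ along the ray to $d+i\infty$. Also $(w-\tilde w)(d)=\pa_\eta\delta_0(d)$. By \eqref{E:deltaconv}, the bound \eqref{E:expbound} persists at $m=0$, and Cauchy's estimate in $\eta$ gives
\begin{equation}\label{E:wdiff}
\|(w-\tilde w)(d)\|_{\ell_1}+\|\pa_\zeta(w-\tilde w)(d)\|_{\ell_1}\le Me^{-\mu d}.
\end{equation}

The next formula comes from \cite[Lemma 4]{De}, in the limiting form used in \cite{GGSZ}.

\begin{lemma}
The equation $\LL\xi=0$ is satisfied by
\[
\xi=\frac{e^{\mu\zeta}}{8Q}\big[(8\zeta^2-2\mu\zeta+5)\sin3\tau-4\sin\tau-\sin5\tau\big].
\]
\end{lemma}

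\begin{proof}
We have $Q_{\zeta\zeta}+Q_{\tau\tau}=4\cs^2$ and $Q_\zeta^2+Q_\tau^2-4\zeta^2\sn^2=4\cs^2Q$. So for any function $V$,
\[
Q^2\LL(V/Q)=Q(V_{\zeta\zeta}+V_{\tau\tau}+V)-4\zeta V_\zeta-4\sn\cs V_\tau+4\cs^2V .
\]
Take $V=e^{\mu\zeta+3i\tau}b$ with $b=8\zeta^2-2\mu\zeta+10\sn^2+6i\sn\cs$, and put $\ell=\mu\zeta+3i\sn\cs-\cs^2$. Differentiating $b$ gives
\[
b_{\zeta\zeta}+b_{\tau\tau}+2\mu b_\zeta+6ib_\tau=32\ell,\qquad\zeta b_\zeta+\sn\cs\,b_\tau=\ell(8Q-b).
\]
Hence $e^{-\mu\zeta-3i\tau}Q^2\LL(V/Q)=32Q\ell-4\ell b-4\ell(8Q-b)=0$. The function $\xi$ is the odd part in $\tau$ of $V/(8iQ)$.
\end{proof}

Consider the Wronskian $\WW[w]=\frac1\pi\int_0^{2\pi}(w\xi_\zeta-\xi w_\zeta)\,d\tau$. Since $16\sn^5=10\sin\tau-5\sin3\tau+\sin5\tau$,
\[
\pa_\zeta\WW[w]=-\frac1\pi\int_0^{2\pi}\xi\,\frac{\sn^5Q}{\zeta^7}\,d\tau=\frac{e^{\mu\zeta}(20\zeta^2-5\mu\zeta+33)}{64\zeta^7},
\]
and the same holds for $\tilde w$. The functions $\xi$ and $\xi_\zeta$ are bounded on the line $\Rp\zeta=d$. Integrate along the two rays and close the contour to the left. The residue at $0$ gives
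\[
\WW[w-\tilde w](d)=\int_{d-i\infty}^{d+i\infty}\frac{e^{\mu\zeta}(20\zeta^2-5\mu\zeta+33)}{64\zeta^7}\,d\zeta=\frac{2\pi i}{64}\Big(\frac{20\mu^4}{4!}-\frac{5\mu^6}{5!}+\frac{33\mu^6}{6!}\Big)=\frac{26\pi i}{15}.
\]
On the other hand, at $\zeta=d$ both $\xi$ and $\mu^{-1}\xi_\zeta$ equal $e^{\mu d}(\sin3\tau+\OO(1/d))$. By \eqref{E:wdiff},
\[
\WW[w-\tilde w](d)=\pa_\eta\gamma_0(d)\big|_{\eta=0}+\OO(1/d).
\]
The uniform limit \eqref{E:Cin} of holomorphic functions may be differentiated in $\eta$. Letting $d\to\infty$, we conclude that
\[
4\sqrt2\,D\Cin(f_\sg)\,p_*=\frac{26\pi i}{15}\ne0 .
\]
This proves Theorem \ref{T:Stokes}. \qed

\end{document}
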